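\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Kuratowski for untangling maps of graphs:\\ the optimal bound on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal constant in the homotopic Kuratowski theorem and extend the theorem to non-orientable surfaces, answering two questions of Dubois (2026). More precisely, let $f$ be a map from a graph $G$ to a compact surface, orientable or not, with or without boundary. We show that if $f$ is not homotopic to an embedding, then neither is its restriction to some subgraph of $G$ with at most $8$ vertices of degree other than two. The previous bound was $72$, and it applied only to orientable surfaces. The bound $8$ is attained on every surface other than the sphere, the disc and the projective plane. The proof adapts the derivative of maps of graphs, which Fulek and Kyn\v{c}l used to characterize the maps that are approximable by embeddings.
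\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

By Kuratowski's theorem~\cite{Ku30}, every non-planar graph has a non-planar subgraph with at most six vertices of degree other than two. Every other surface also has a finite list of forbidden subgraphs up to subdivision~\cite{RS90}, but the members of these lists grow with the genus.

We consider the variant in which the homotopy class of the embedding is prescribed. A continuous map $f$ from a graph $G$ to a surface $S$ \emph{can be untangled} if it is homotopic to an embedding. For the sphere this is planarity. When $G$ is a cycle, it is the classical question whether a closed curve is homotopic to a simple one; see~\cite{DL19} for its history. For the projective plane, a homotopy class of maps is a switching class of signed graphs, and the forbidden subgraphs were determined by Zaslavsky~\cite{Za93}.

For arbitrary graphs on orientable surfaces, Colin de Verdi\`ere, Despr\'e and Dubois~\cite{CDD24} gave a polynomial-time algorithm. They reduce the problem to deciding whether a map is approximable by embeddings, a problem solved by Fulek and Kyn\v{c}l~\cite{FK18} and by Akitaya, Fulek and T\'oth~\cite{AFT19}. Recently, Dubois~\cite{Du26} discovered that the obstructions to untangling do not grow with the genus. He proved that if $S$ is compact and orientable and $f$ cannot be untangled, then this is witnessed by a subgraph with at most $72$ vertices of degree other than two. He gave an example in the annulus that needs $8$ such vertices, and asked for the optimal constant, for an extension to non-orientable surfaces, and for the graphs that occur in minimal obstructions. We answer the first two questions, and our proof strongly restricts the answer to the third.

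\paragraph{Notation.}
Graphs are finite and may have loops and multiple edges. A vertex is \emph{topological} if its degree is not $2$. The \emph{rank} of a graph with $n$ vertices, $m$ edges and $c$ components is $m-n+c$. A \emph{theta} is a union of three internally disjoint paths joining the same two distinct vertices. A \emph{surface} is a compact connected $2$-manifold, possibly non-orientable and possibly with boundary. As usual, we may assume that embeddings are piecewise linear and avoid the boundary; see~\cite{MT01} for background.

\paragraph{Instance.}
An instance $(G,f)$ consists of a graph $G$ and a continuous map $f\colon G\to S$ to a surface $S$. An \emph{untangling} of a subgraph $G'\subseteq G$ is an embedding of $G'$ homotopic to $f|_{G'}$, and $G'$ is \emph{untanglable} if it has one. A subgraph is \emph{balanced} if $f$ maps each of its cycles to a contractible curve. The instance is \emph{minimal} if $G$ is not untanglable but all its proper subgraphs are.

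\paragraph{Question:}
How many topological vertices can a minimal instance have?

\subsection{The result}

\begin{theorem}
\label{thm:main}
Let $f$ be a map from a graph $G$ to a compact surface $S$, orientable or not, with or without boundary. If $f$ cannot be untangled, then $G$ has a subgraph $G'$ with at most $8$ topological vertices such that $f|_{G'}$ cannot be untangled. Unless $S$ is the sphere, the disc or the projective plane, the number $8$ cannot be replaced by $7$.
\end{theorem}

For the three excluded surfaces the minimal instances are already known~\cite{Ku30,Za93}. We derive Theorem~\ref{thm:main} from a description of minimal instances.

\begin{definition}
\label{def:type}
An instance is of \emph{Kuratowski type} if $G$ is a balanced subdivision of $K_5$ or $K_{3,3}$, or if it arises as follows. Delete one edge or one vertex from $K_5$ or $K_{3,3}$, and call the remaining vertices that lost an edge \emph{terminals}. Start with a balanced subdivision of the resulting graph. For each terminal in turn, add at most one path that starts at the terminal, has only new inner vertices, and ends at a vertex that is already present or at one of its own inner vertices.
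\end{definition}

\begin{theorem}
\label{thm:structure}
Let $(G,f)$ be a minimal instance on a compact surface. Then
\begin{enumerate}[(i)]
\item $(G,f)$ is of Kuratowski type; or
\item $G$ is connected and has rank at most $5$; or
\item $G$ has exactly two components, each of rank at most $2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In every case $G$ has rank at most $7$. Thus, up to homeomorphism, one finite set of graphs contains the minimal instances of all compact surfaces. We do not determine exactly which of the graphs allowed by Theorem~\ref{thm:structure} occur. We also do not extend the algorithm of~\cite{CDD24} to non-orientable surfaces.
\end{remark}

\paragraph{The derivative of maps of graphs.}
The derivative was introduced by Minc~\cite{Mi94} and developed by M.~Skopenkov~\cite{Sk03}. Fulek and Kyn\v{c}l~\cite{FK18} extended it to arbitrary graphs routed through discs, called clusters, and bands, called pipes. They first simplify the cycles inside the clusters. Then they repeatedly turn the pipes, together with the adjacent parts of the clusters, into new clusters. A potential that counts the edges in pipes decreases until the instance becomes rigid. At that point the edges in each pipe are sorted by pairwise comparisons.

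\paragraph{Our version of the derivative.}
We follow the same three steps, with a single cluster and one pipe for each homotopy class of edges. We need only a one-sided form of the derivative, which pushes a part of the cluster through one pipe. This operation is a homotopy, so it changes neither $G$ nor the family of its untanglable subgraphs. We can therefore apply it to a minimal instance without losing minimality. When no such step reduces the number of pipe edges, every failure to sort a pipe is visible in a subgraph of rank at most $5$.

The passage to one cluster by contracting a spanning tree is taken from~\cite{CDD24}. On orientable surfaces, Claim~\ref{claim:helly} below is contained in~\cite{Du26}. Our mixed sides play a role similar to that of the rigid tree edges in~\cite{Du26}, which are obtained there from a depth-first search. Our proof does not use the results of these two papers.

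\paragraph{Organization and outline of the proof.}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:bouquets} treats graphs with one vertex. In Section~\ref{sec:normal} we show that a connected minimal instance is either of Kuratowski type or can be brought into a normal form. In Section~\ref{sec:order} we sort the pipes of an instance in the normal form. Sections~\ref{sec:projective} and~\ref{sec:disconnected} deal with the projective plane and with disconnected graphs. Both theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graph operations}

\paragraph{Labelings.}
Fix a point $o$ in the interior of $S$ and put $\pi=\pi_1(S,o)$. After a homotopy, $f$ maps all vertices to $o$. Every oriented edge $e$ then has a \emph{label} $\lambda(e)\in\pi$, and reversing the edge inverts its label. We call $\lambda$ a \emph{labeling}. It determines $f$ up to homotopy. The other labelings of the instance are obtained by \emph{switching}:
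\[
\lambda'(uv)=s(u)^{-1}\lambda(uv)s(v),\qquad\text{where } s\colon V(G)\to\pi .
\]
A subgraph is balanced if and only if some labeling is trivial on it.

A \emph{bouquet} is a labeled graph with one vertex. If $\lambda$ is trivial on a spanning tree of $G$, contracting the tree gives a bouquet. An untangling of $G$ yields an untangling of this bouquet, since the contraction can be performed in the surface.

\paragraph{Bridges and tails.}
Let $A$ be a connected balanced subgraph of $G$. A \emph{bridge} of $A$ is either an edge outside $A$ with both endpoints in $A$, or a component of $G-V(A)$ together with its edges to $A$. The vertices of a bridge that lie in $A$ are its \emph{attachments}. A bridge $B$ is \emph{essential} if $A\cup B$ is not balanced. The union of $A$ with any set of inessential bridges is balanced, since we can switch inside each bridge separately. Let $A^+$ be the graph obtained from $A$ by adding a new vertex, the \emph{apex}, adjacent to every attachment of an essential bridge.

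A \emph{tail} of $A$ at $u\in V(A)$ is a trail $Q$ that starts at $u$ and uses no edge of $A$, such that its inner vertices are distinct and outside $A$, its last vertex lies in $A$ or is one of its inner vertices, and $A\cup Q$ is not balanced.

\begin{claim}
\label{claim:tail}
A vertex $u$ is an attachment of an essential bridge of $A$ if and only if $A$ has a tail at $u$.
\end{claim}

\begin{proof}
A tail lies in one bridge, which is then essential. Conversely, let $B$ be an essential bridge with an edge $e$ at $u$. If $B$ is a single edge, it is a tail. Otherwise, take a labeling that is trivial on $A$, on $e$ and on a spanning tree $T$ of $B-V(A)$. Some edge $e'$ of $B$ has a non-trivial label, and $T+e+e'$ contains a tail at $u$.
\end{proof}

\begin{claim}
\label{claim:easy}
Let $(G,f)$ be a minimal instance.
\begin{enumerate}[(a)]
\item Every vertex has degree at least $2$.
\item No loop has trivial label, and no two edges have the same endpoints and the same label. In particular, every balanced cycle has length at least $3$.
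\item No balanced triangle contains a vertex of degree $3$ in $G$.
\item If $G$ is balanced, it is a subdivision of $K_5$ or $K_{3,3}$. If $G$ is disconnected, none of its components is balanced.
\end{enumerate}
\end{claim}

\begin{proof}
For (a) and (b), delete the offending vertex or edge and untangle the rest. Then put it back near a vertex, or along the parallel edge. For (c), delete the edge of the triangle opposite to the vertex $v$ of degree $3$. It can be put back along the other two edges, on the side not used by the third edge at $v$.

An untangling of a balanced graph lifts to the universal cover, so such a graph is planar if it is untanglable. Conversely, a planar balanced graph has an untangling inside any small disc. Together with Kuratowski's theorem this gives (d).
\end{proof}

\subsection{Working with curves on surfaces}

We use the following facts. The first three are due to Epstein~\cite{Ep66}. In all of them except (F1) we assume that $\pi$ is infinite, that is, $S$ is not the sphere, the disc or the projective plane. Then $\pi$ is torsion-free, and the interior of the universal cover is a plane. Isotopies are ambient, and isotopies of loops based at $o$ fix $o$.

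\begin{enumerate}[(F1)]
\item A contractible simple closed curve bounds a disc~\cite[Theorem 1.7]{Ep66}.
\item A non-contractible simple loop represents a proper power in $\pi$ if and only if it bounds a M\"obius band~\cite[Theorem 4.2]{Ep66}. We call such a loop \emph{exceptional}.
\item Two non-contractible, non-exceptional simple loops at $o$ that represent the same element of $\pi$ are isotopic~\cite[Theorem 4.1]{Ep66}. Two freely homotopic, non-contractible, two-sided simple closed curves are isotopic~\cite[Theorem 2.1]{Ep66}.
\item Consider finitely many non-contractible, pairwise non-isotopic simple loops at $o$. If every two of them can be made disjoint outside $o$ by isotopies, then all of them can, and the resulting system is unique up to isotopy.
\item If $S$ is not the Klein bottle, then $x^2=y^2$ implies $x=y$ in $\pi$.
\item Let $R\subseteq S$ be a connected compact subsurface with no contractible boundary curve. Then $\pi_1(R)$ injects into $\pi$, and the interior of the corresponding cover of $S$ is a copy of $R$ with open collars attached.
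\end{enumerate}

Fact (F4) is the usual consequence of the bigon criterion: take geodesics in a complete hyperbolic metric on the interior of $S\setminus\{o\}$ with a cusp at $o$. See~\cite[Sections 1.2 and 2.3]{FM12}; the argument does not use orientability. Fact (F5) holds because centralizers of non-trivial elements are free abelian. Fact (F6) is standard covering theory.

\paragraph{M\"obius bands.}
Let a loop $\gamma$ at $o$ bound a M\"obius band $M$. A \emph{core} of $M$ is a one-sided simple loop $\alpha$ at $o$ that runs in the interior of $M$, oriented so that $\gamma$ is homotopic to $\alpha^2$. Cutting $M$ along $\alpha$ gives a triangle with sides $\gamma,\alpha,\alpha$. Write $+$ for the initial end of a loop and $-$ for its final end. Up to reversal, the ends appear around $o$ in the order
\begin{equation}
\label{eq:mobius}
\gamma^+,\ \alpha^+,\ \alpha^-,\ \gamma^- .
\end{equation}
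The ends of $\alpha$ divide a neighborhood of $o$ into two angles. The \emph{outer angle} is the one containing the ends of $\gamma$. It also contains the ends of every loop running outside $M$. The triangle shows that $\alpha$ and its outer angle determine $\gamma$ up to isotopy.

\section{Bouquets}
\label{sec:bouquets}

In this section $\pi$ is infinite. A bouquet is \emph{reduced} if no label is trivial and no two loops have equal or inverse labels. Deleting trivial and repeated loops does not affect whether a bouquet is untanglable. Given an untangling, we drag its vertex along the track of the homotopy, and thereby assume that the vertex is at $o$ and that every loop represents its label. The \emph{label of an end} of a loop is the label of the loop traversed from that end. The \emph{rotation} is the cyclic order of the ends around $o$.

\begin{claim}
\label{claim:parallel}
In an untangling of a bouquet without trivial labels, the ends with a given label $g$ are consecutive in the rotation. The opposite ends appear in the reverse order if $g$ is two-sided, and in the same order if $g$ is one-sided. Two loops that are neighbors in this order bound a face that is an open disc.
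\end{claim}

\begin{proof}
Lift the embedding to the universal cover and identify the lifted vertices with $\pi$. For two loops with label $g$, the lifts from $1$ to $g$ bound a disc $D$. Suppose that a vertex $h$ lies in the interior of $D$. One of the rays $h,hg,hg^2,\dots$ and $h,hg^{-1},hg^{-2},\dots$ in the lifted graph avoids the vertices $1$ and $g$. It stays in the compact set $D$, which is impossible. Hence every lifted edge in $D$ joins $1$ to $g$.

So the edges from $1$ to $g$ are consecutive at both endpoints, in opposite orders, and neighboring ones bound a face. This face is bounded, so its stabilizer is trivial and it projects to an open disc. Finally, the deck transformation taking $1$ to $g$ preserves the orientation exactly when $g$ is two-sided.
\end{proof}

\begin{claim}
\label{claim:cyclic}
Suppose that an untanglable reduced bouquet has at least two loops and that its labels generate a cyclic group. Then it has exactly two loops $\alpha$ and $\gamma$. Suitably oriented, they have labels $c$ and $c^2$ with $c$ one-sided, and every untangling has the rotation~\eqref{eq:mobius} up to reversal.
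\end{claim}

\begin{proof}
Let $c$ generate the group. Lift the untangling to the corresponding cover, whose interior is an open annulus or an open M\"obius band. By (F2) applied in this cover, a loop with label $c^k$, $|k|\ge2$, bounds a M\"obius band $M$. Hence $c$ is one-sided and $|k|=2$. The loop with label $c$ lies in $M$, because the complement of $M$ in the cover is orientable.
\end{proof}

Among any three loops, two are both one-sided or both two-sided. Claim~\ref{claim:cyclic} therefore has the following consequence.

\begin{itemize}
\item[$(\ast)$] If a reduced bouquet has at least three loops and every two of them form an untanglable bouquet, then some two labels generate a non-cyclic group.
\end{itemize}

\begin{claim}
\label{claim:rigid}
If the labels of a reduced bouquet generate a non-cyclic group, then any two of its untanglings are isotopic. Consequently, every reduced bouquet with at least two loops has the same rotation, up to reversal, in all its untanglings.
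\end{claim}

\begin{proof}
The second statement follows from the first and Claim~\ref{claim:cyclic}. Let $\psi$ and $\psi'$ be two untanglings. By (F4) it suffices to show that $\psi(\gamma)$ and $\psi'(\gamma)$ are isotopic for every loop $\gamma$. By (F2) and (F3) we may assume that both are exceptional.

We shall find M\"obius bands $M$ and $M'$ bounded by $\psi(\gamma)$ and $\psi'(\gamma)$, with cores $\alpha$ and $\alpha'$, and non-exceptional simple loops $\varepsilon$ outside $M$ and $\varepsilon'$ outside $M'$. They will satisfy $[\alpha]=[\alpha']$ and $[\varepsilon]=[\varepsilon']\notin\langle[\alpha]\rangle$ in $\pi$. Then (F3) and (F4) give an isotopy taking $(\alpha,\varepsilon)$ to $(\alpha',\varepsilon')$. It takes the outer angle of $\alpha$, which contains the ends of $\varepsilon$, to the outer angle of $\alpha'$. So $\psi(\gamma)$ and $\psi'(\gamma)$ are isotopic.

Suppose first that $S$ is not the Klein bottle. Choose $M,M',\alpha,\alpha'$ arbitrarily; then $[\alpha]=[\alpha']$ by (F5). Some loop $\delta$ of the bouquet has its label outside $\langle[\alpha]\rangle$, so it runs outside $M$ in $\psi$ and outside $M'$ in $\psi'$. If it is not exceptional, put $\varepsilon=\psi(\delta)$ and $\varepsilon'=\psi'(\delta)$. Otherwise, let $\varepsilon$ and $\varepsilon'$ be cores of M\"obius bands bounded by $\psi(\delta)$ and $\psi'(\delta)$. Again $[\varepsilon]=[\varepsilon']$ by (F5). The loop $\gamma$ does not lie in either of these two bands, since otherwise $\gamma$ and $\delta$ would be two two-sided loops with labels in a cyclic group, contrary to Claim~\ref{claim:cyclic}. Hence $\varepsilon$ is outside $M$ and $\varepsilon'$ is outside $M'$.

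Now let $S$ be the Klein bottle. Both sides of $\psi(\gamma)$ are M\"obius bands, and the same holds for $\psi'(\gamma)$. Since the labels generate a non-cyclic group, each side of $\psi(\gamma)$ contains another loop of the bouquet. Call these loops $\beta$ and $\delta$. By Claim~\ref{claim:cyclic} both are one-sided, and the label of $\delta$ is not a power of the label of $\beta$. Let $M$ and $M'$ be the sides containing $\alpha=\psi(\beta)$ and $\alpha'=\psi'(\beta)$, and put $\varepsilon=\psi(\delta)$ and $\varepsilon'=\psi'(\delta)$.
\end{proof}

\begin{claim}
\label{claim:helly}
If all sub-bouquets with at most four loops are untanglable, then so is the whole bouquet.
\end{claim}

\begin{proof}
We may assume that the bouquet is reduced and has at least five loops. By $(\ast)$, the labels of some two loops $\delta_1,\delta_2$ generate a non-cyclic group. Assign to each loop $\gamma$ its isotopy class in an untangling of $\{\delta_1,\delta_2,\gamma\}$. By Claim~\ref{claim:rigid}, an untangling of $\{\delta_1,\delta_2,\gamma,\gamma'\}$ realizes the classes assigned to both $\gamma$ and $\gamma'$. Now apply (F4).
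\end{proof}

\section{Normal form and derivative}
\label{sec:normal}

\subsection{Instances of Kuratowski type}

\begin{claim}
\label{claim:disc}
Let $\pi$ be non-trivial and let $A\subseteq G$ be connected and balanced. In every untangling of $G$, some boundary curve of a thin regular neighborhood of $A$ bounds a disc $\Delta$ containing $A$. All essential bridges of $A$ lie in the face of $A$ that contains $\partial\Delta$. In particular, $A^+$ is planar.
\end{claim}

\begin{proof}
By (F1), every boundary curve of the neighborhood bounds a disc. If none of these discs contained $A$, then $S$ would be the union of the neighborhood and the discs, and $\pi$ would be trivial. This gives $\Delta$. Each bridge lies in one face of $A$. All faces except the one containing $\partial\Delta$ lie in $\Delta$, so the bridges in them are inessential. Collapsing $\partial\Delta$ to the apex gives an embedding of $A^+$ in the sphere.
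\end{proof}

The subgraphs found in the next proof are close relatives of Mohar's obstructions to embedding a graph in a disc~\cite{Mo94}.

\begin{claim}
\label{claim:type}
If $(G,f)$ is minimal and $A^+$ is non-planar for some connected balanced subgraph $A$, then $(G,f)$ is of Kuratowski type.
\end{claim}

\begin{proof}
Let $K\subseteq A^+$ be a subdivision of $K_5$ or $K_{3,3}$. If $K$ avoids the apex, then $G=K$ by minimality. Otherwise $\pi$ is non-trivial. Delete from $K$ the apex and the interiors of the subdivided edges containing it. The remaining graph $A'\subseteq A$ is a subdivision of $K_5$ or $K_{3,3}$ minus an edge or a vertex. Let $u_1,\dots,u_k$ be its terminals.

We first show that $A'$ has a tail $Q_i$ at each $u_i$. The deleted part of $K$ contains a possibly trivial path $P\subseteq A$, meeting $A'$ only in $u_i$, from $u_i$ to a neighbor of the apex. By Claim~\ref{claim:tail}, $A$ has a tail at this neighbor. Follow $P$ and then this tail. If the tail ends in $A$, continue along a path in $A$ until $A'\cup P$ is first reached. A labeling that is trivial on $A$ shows that the result is a tail of $A'$.

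Add the tails $Q_1,\dots,Q_k$ to $A'$ one by one, but stop $Q_i$ at its first vertex outside $A'$ that belongs to a previously added part, if there is one. Each step adds either nothing or a path as in Definition~\ref{def:type}. In the resulting graph $G'$, every bridge of $A'$ contains a whole tail, and every terminal is an attachment of a bridge. So the graph $(A')^+$, formed within $G'$, is non-planar. By Claim~\ref{claim:disc}, $G'$ is not untanglable, and hence $G'=G$.
\end{proof}

\subsection{Cycle reduction}

From now until the end of Section~\ref{sec:projective}, \emph{$(G,f)$ is minimal and not of Kuratowski type, and $G$ is connected and not a cycle.} By Claims~\ref{claim:easy} and~\ref{claim:type}, $G$ is not balanced, and $A^+$ is planar for every connected balanced $A$. We suppress the vertices of degree $2$, so that all degrees are at least $3$.

The next claim replaces the cycle reduction of~\cite{FK18}. It uses the classical method of moving the bridges of a cycle, as in~\cite{DS54}.

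\begin{claim}
\label{claim:theta}
Every bridge of a balanced cycle is essential, and $G$ contains no balanced theta.
\end{claim}

\begin{proof}
Suppose that a balanced cycle $Z$ has an inessential bridge. Let $A$ be the union of $Z$ and its inessential bridges, and let $G'$ be the union of $Z$ and its essential bridges. The latter are also the essential bridges of $A$. Let $W\ne\emptyset$ be the set of their attachments. Take an untangling of the proper subgraph $G'$. In it, $Z$ bounds a disc $D$, and no essential bridge lies in $D$.

Consider an embedding of $A^+$ in the sphere. Copy into $D$ the bridges that $Z$ separates from the apex. The edges at the apex cut the other side of $Z$ into regions, each meeting $Z$ in an arc between consecutive vertices of $W$. No edge of $G'$ leaves $Z$ at an inner vertex of such an arc. So the contents of the region can be drawn in a thin strip along the arc, outside $D$. All of $A$ is now drawn inside a disc, and we have an untangling of $G$, a contradiction.

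Now let $\Theta=P_1\cup P_2\cup P_3$ be a balanced theta. The bridge of the cycle $P_2\cup P_3$ that contains $P_1$ is essential. It is the union of $P_1$ and the bridges of $\Theta$ attached at inner vertices of $P_1$, so one of these is an essential bridge of $\Theta$. The same holds for $P_2$ and $P_3$. Thus $\Theta^+$ contains a subdivision of $K_{3,3}$, a contradiction.
\end{proof}

\subsection{Derivative}

Consider a labeling in which the edges with trivial label form a connected spanning subgraph $C$. We call $C$ the \emph{cluster} and the other edges \emph{pipe edges}. By Claim~\ref{claim:theta}, every block of $C$ with more than one edge is a cycle. Each pipe edge has two \emph{ends}, and each end has a label as in Section~\ref{sec:bouquets}. For $X\subseteq V(G)$, let $L(X)$ be the set of ends located at vertices of $X$. We say that $X$ \emph{carries} these ends.

A \emph{side} is a set $X$ such that $X$ and its complement $X^c$ both induce non-empty connected subgraphs of $C$. Its \emph{cut} is the set of edges of $C$ between $X$ and $X^c$. The cut is either a cut edge of $C$ or a pair of edges on one cycle of $C$. For a cycle $Z\subseteq C$ and a vertex $z$ of $Z$, the \emph{branch} of $Z$ at $z$ is the vertex set of the component of $C-E(Z)$ containing $z$. The sides whose cuts lie on $Z$ are the unions of branches along proper arcs of $Z$.

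\begin{claim}
\label{claim:count}
Every branch carries at least one end. Every side of a cut edge carries at least two ends. The complement of every branch carries at least three ends.
\end{claim}

\begin{proof}
A vertex $z$ of a cycle $Z\subseteq C$ has degree at least $3$, so it is an attachment of a bridge of $Z$. If the branch at $z$ carried no end, this bridge would lie in $C$, contrary to Claim~\ref{claim:theta}.

Let $X$ be a side of a cut edge. If $X$ contains a cycle of $C$, then it contains at least two branches of that cycle. Otherwise $X$ contains a vertex of degree $1$ in $C$, which carries at least two ends.

The last statement is now clear for cycles of length at least $4$. A vertex $z$ of a triangle has degree at least $4$ by Claim~\ref{claim:easy}(c). So $z$ carries two ends, or is incident to a cut edge of $C$, or lies on another cycle of $C$. In each case the branch at $z$ carries at least two ends.
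\end{proof}

\begin{definition}
Let $X$ be a side such that all ends in $L(X)$ have the same label $g$ and no pipe edge has both ends in $L(X)$. The \emph{derivative} of the labeling at $X$ is obtained by switching with $s=g$ on $X$ and $s=1$ on $X^c$. A labeling is in the \emph{normal form} if no derivative decreases the number of pipe edges.
\end{definition}

The derivative pushes $X$ through the pipe used by its ends. The pipe edges leaving $X$ become trivial, the edges in the cut of $X$ become pipe edges, and no other label changes. Since $L(X)\neq\emptyset$, the trivial edges again form a connected spanning subgraph. After finitely many derivatives we reach a labeling in the normal form, which we fix from now on. It has the following property.

\begin{claim}
\label{claim:normal}
Let $X$ be a side of a cut edge or the complement of a branch. Then $L(X)$ contains two ends with different labels, or both ends of some pipe edge.
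\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{claim:count}, the derivative at $X$ replaces at least two pipe edges by one, or at least three pipe edges by two.
\end{proof}

\section{Ordering the pipes}
\label{sec:order}

In this section we assume in addition that \emph{$\pi$ is infinite and $G$ has rank at least $6$}, and we derive a contradiction by untangling $G$. Note that every subgraph of rank at most $5$ is untanglable.

\subsection{Admissible orders}

A \emph{valve} is the set of all ends with a given label. The ends opposite to those of a valve $V$ form a valve $\bar V$, and $\bar V\ne V$ because $\pi$ is torsion-free. The edges with ends in $V\cup\bar V$ form a \emph{pipe}. Let $H$ be the reduced bouquet with one loop for each pipe. Any set of at most four of its loops arises by contraction from a subgraph of $G$ of rank at most $4$. So $H$ is untanglable by Claim~\ref{claim:helly}. We fix an untangling of $H$; its rotation is a cyclic order of the valves.

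Let $F$ be a non-empty set of pipe edges. When we order the ends of $F$, all sets of ends are understood to be restricted to the ends of $F$. A cyclic order of the ends of $F$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item the valves are intervals, and they appear in the cyclic order given by $H$; and
\item passing to opposite ends reverses the linear order of each two-sided valve and preserves the linear order of each one-sided valve.
\end{enumerate}
We choose one valve of each pipe as its reference valve. An admissible order is then the same as a linear order of the edges of $F$ in each pipe.

A side $X$ is \emph{pure} if $L(X)$ is contained in one valve, and \emph{mixed} if neither $X$ nor $X^c$ is pure. A mixed side $X$ \emph{splits} a valve $V$ if both $L(X)$ and $L(X^c)$ meet $V$. In that case both sets also contain ends outside $V$. So if $L(X)$ is an interval in an order of all ends satisfying (A1), then $L(X)\cap V$ is an initial or a final segment of $V$.

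\begin{claim}
\label{claim:integrate}
If all ends have an admissible order in which $L(X)$ is an interval for every mixed side $X$, then $G$ is untanglable.
\end{claim}

\begin{proof}
We first show that $L(X)$ is an interval for every side. It suffices to consider a pure side $X$, say $L(X)\subseteq V$. By Claim~\ref{claim:normal}, the cut of $X$ lies on a cycle $Z$, and at least two branches of $Z$ carry ends outside $V$. These branches lie in $X^c$. Deleting an edge of the path $Z-X$ between them partitions $X^c$ into two sides, each of which carries an end outside $V$. Let $x\in V\setminus L(X)$, and let $Y$ be the one of these two sides that carries $x$. Then $Y$ is mixed and splits $V$. Hence $x$ precedes all of $L(X)$ in $V$ or follows all of it. Thus $L(X)$ is an interval.

Next we draw $C$ in a disc so that the ends reach the boundary in the given order. This is the usual argument for PC-trees~\cite{HM03}. Let $T$ be a spanning tree of $C$. The two parts of $T$ minus an edge are sides, so they carry complementary non-empty intervals. We can therefore draw $T$ by starting with a single vertex and undoing the contractions of its edges one at a time.

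Let $z_1\dots z_k$ be a cycle of $C$ whose edge $z_kz_1$ is not in $T$. Each of its branches carries a non-empty interval, and so does the union of any two consecutive branches. Hence these intervals appear in the order of the cycle, and the path $z_1\dots z_k$ lies on the boundary of the region between the last interval and the first. We draw $z_kz_1$ in this region, along the path. The paths for different cycles are edge-disjoint, so no crossing arises.

Finally, place the disc at the vertex of $H$ and draw the pipe edges along the loops of $H$. By (A1) and (A2) they do not cross, and every edge represents its label.
\end{proof}

Two sides are \emph{compatible} unless their cuts are disjoint and lie on the same cycle of $C$. The next claim is the only way in which small subgraphs enter the rest of the section.

\begin{claim}
\label{claim:test}
Let $X_1,\dots,X_m$ be sides and let $F$ be a non-empty set of pipe edges. Suppose that
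\begin{enumerate}[(a)]
\item $m\le3$ and $|F|\le4$; or
\item $m=2$, the two sides are compatible, and $|F|\le5$.
\end{enumerate}
Then the ends of $F$ have an admissible order in which every $L(X_i)$ is an interval.
\end{claim}

\begin{proof}
From each cycle of $C$ delete an edge common to all the cuts of $X_1,\dots,X_m$ that lie on this cycle, if such an edge exists. In the resulting connected graph $C'$, all the sets $X_i$ and $X_i^c$ still induce connected subgraphs. A cycle survives only if it contains at least two of the cuts. So at most one cycle survives in case (a), and none survives in case (b). Thus $C'\cup F$ has rank at most $5$, and it has an untangling.

Let $\Delta$ be the disc given by Claim~\ref{claim:disc} for $C'$. Every edge of $F$ is an essential bridge of $C'$, so it crosses $\partial\Delta$ once near each end. This orders the ends of $F$ cyclically. The sets $X_i$ and $X_i^c$ induce disjoint connected subgraphs in $\Delta$, so $L(X_i)$ is an interval. Shrinking $\Delta$ to a point gives an untangling of the bouquet with loops $F$. By Claims~\ref{claim:parallel} and~\ref{claim:rigid}, the order or its reverse is admissible.
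\end{proof}

\subsection{At least two pipes}

Suppose that there are at least two pipes, and hence at least four valves. Relative to a side $X$, the ends in $L(X)$ are \emph{black} and the others are \emph{white}.

\begin{claim}
\label{claim:oneside}
For every side $X$, some cyclic order of all ends satisfies \textup{(A1)} and has $L(X)$ as an interval.
\end{claim}

\begin{proof}
By Claim~\ref{claim:test}(a), there are no four ends in four distinct valves whose colors alternate in the cyclic order of the valves. Three valves containing both colors, together with any fourth valve, would give such ends. So at most two valves contain both colors.

If there is no such valve, the black valves are consecutive. If there is exactly one, the colors change at most once along the sequence of the other valves. If there are two, the valves in each of the two gaps between them have a single color, and the two gaps have different colors if both are non-empty. In each case we can order the valves containing both colors so that the black ends are consecutive.
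\end{proof}

A \emph{comparator} of a pipe $P$ is a pair $(X,V)$, where $V$ is a valve of $P$ and $X$ is a mixed side that splits $V$. In the order of Claim~\ref{claim:oneside}, one color precedes the other in $V$. Using (A2) if $V$ is not the reference valve, we read this as a partition of $P$ into a \emph{lower} and an \emph{upper} part. The comparator \emph{puts $a$ before $b$} if $a$ is in the lower part and $b$ is in the upper part.

A \emph{witness} of $(X,V)$ is a pair of ends $u,u'$ of different colors that lie in two distinct valves other than $V$. Name them so that $V,u,u'$ appear in this cyclic order. Consider any order satisfying (A1) that includes $u,u'$ and in which the black ends form an interval. Of two ends in $V$ with different colors, the one with the color of $u$ must come second, since otherwise the colors alternate. This applies in particular to the order of Claim~\ref{claim:oneside}. Hence, \emph{if $F$ contains the edges of a witness, every admissible order of the ends of $F$ in which $L(X)$ is an interval agrees with the comparator $(X,V)$.}

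\begin{claim}
\label{claim:conflict}
There are no two comparators $(X,V)$ and $(X',V')$ of a pipe $P$ such that one puts an edge $a$ before an edge $b$ and the other puts $b$ before $a$.
\end{claim}

\begin{proof}
Suppose that there are. We distinguish three cases.

\emph{Case 1: $X$ and $X'$ are compatible.} Fix an edge $d$ in another pipe. The end of $a$ in $\bar V$ and an end of $d$ lie in two distinct valves other than $V$. If they have different colors relative to $X$, they form a witness of $(X,V)$. Otherwise, since $X$ is mixed and splits $V$, there is an end of the other color outside $V$. It forms a witness with at least one of the two. So a witness of $(X,V)$ needs at most one edge besides $a$ and $d$, and the same holds for $(X',V')$. Thus some set $F$ of at most five edges contains $a$, $b$ and witnesses of both comparators. The order given by Claim~\ref{claim:test}(b) agrees with both, a contradiction.

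In the remaining cases the cuts of $X$ and $X'$ lie on one cycle $Z$. Let $x$ and $y$ be the ends of $a$ and $b$ in $V$. They are carried by branches of $Z$ at two distinct vertices $p$ and $q$, and the cut of $X$ has one edge on each of the two arcs of $Z$ between $p$ and $q$.

\emph{Case 2: $V'=V$.} We first show that one of the two arcs has no inner vertex whose branch carries an end outside $V$. Otherwise there are ends $u,u'\notin V$ such that $x,u,y,u'$ are carried by four distinct branches, in this cyclic order. One side separates $\{x,u\}$ from $\{y,u'\}$, and another separates $\{u,y\}$ from $\{u',x\}$. Apply Claim~\ref{claim:test}(a) to these two sides and to the edges of the four ends. In the resulting order $\{x,y\}$ must alternate with $\{u,u'\}$, which contradicts (A1).

Let $R$ be such an arc. Let $\{e_1,e_2\}$ and $\{e_1',e_2'\}$ be the cuts of $X$ and $X'$, with $e_1,e_1'\in R$. Let $Y$ be the side with the cut $\{e_1',e_2\}$ that contains the same one of $p,q$ as $X$. It differs from $X$ only by branches at inner vertices of $R$. So $Y$ carries the same ends outside $V$ as $X$, and it separates $x$ from $y$. Hence $(Y,V)$ is a comparator that compares $a$ with $b$. The side $Y$ is compatible with both $X$ and $X'$, and $(Y,V)$ disagrees with one of the two given comparators. This contradicts Case~1.

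\emph{Case 3: $V'=\bar V$.} The ends of $a$ and $b$ in $\bar V$ are carried by branches of $Z$ at two distinct vertices $p'$ and $q'$. The vertices of $Z$ can be partitioned into two arcs that separate $p$ from $q$ and also $p'$ from $q'$. Indeed, if the two pairs share a vertex, cut off this vertex. Otherwise, put $p$ in one arc with a neighbor from $\{p',q'\}$ in the cyclic order of the four vertices. Let $Y$ be a side corresponding to this partition. Both $Y$ and $Y^c$ carry ends of $V$ and of $\bar V$. So each of
\[
(X,V),\quad (Y,V),\quad (Y,\bar V),\quad (X',\bar V)
\]
is a comparator that compares $a$ with $b$. By Cases~1 and~2, consecutive members of this list agree, a contradiction.
\end{proof}

By Claim~\ref{claim:conflict}, the lower parts of the comparators of a pipe form a chain under inclusion. Order each pipe so that all these lower parts are initial segments. Let $X$ be a mixed side. In the resulting admissible order, every valve split by $X$ has its two colors in the same order as in Claim~\ref{claim:oneside}. Hence $L(X)$ is an interval. By Claim~\ref{claim:integrate}, $G$ is untanglable, a contradiction.

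\subsection{A single pipe}

Suppose now that there is only one pipe $P$, with valves $V$ and $\bar V$. An admissible order of the ends of $F\subseteq P$ is a linear order of $F$, and it may be reversed freely.

For a mixed side $X$, let $A_X$ be the set of edges whose end in $V$ lies in $L(X)$. Let $B_X$ be the set of edges whose end in $\bar V$ lies in $L(X)$ if the pipe is two-sided, and in $L(X^c)$ if it is one-sided. Both are non-empty proper subsets of $P$, and replacing $X$ by $X^c$ complements both. The following is immediate from (A1) and (A2).

\begin{itemize}
\item[$(\diamond)$] Suppose that $A_X\cap F$ and $B_X\cap F$ are non-empty proper subsets of $F$. Then $L(X)$ is an interval in an admissible order of the ends of $F$ if and only if these two sets are both initial segments or both final segments of $F$.
\end{itemize}

A \emph{base} of $X$ is a pair $(a,b)$ with $a\in A_X\cap B_X$ and $b\in P\setminus(A_X\cup B_X)$. Every mixed side has a base. Indeed, if $A_X\cap B_X=\emptyset$, choose $F$ to consist of one edge from each of the two sets; then Claim~\ref{claim:test} contradicts $(\diamond)$. The same argument for $X^c$ gives $b$.

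We say that $X$ is \emph{initial} in an order of $F$ if $A_X\cap F$ and $B_X\cap F$ are initial segments. By $(\diamond)$, this is the case whenever $L(X)$ is an interval and $F$ contains a base $(a,b)$ of $X$ with $a$ before $b$. If $F$ contains bases of several sides and all these sides are initial, then the first and the last edge of $F$ form a common base of them.

\begin{claim}
\label{claim:onepipe}
There is a linear order of $P$ in which $L(X)$ is an interval for every mixed side $X$.
\end{claim}

\begin{proof}
We may assume that there is a mixed side $X_0$. Call a mixed side \emph{positive} if it has a common base with $X_0$. We apply Claim~\ref{claim:test}(a) three times.

First, let $X$ be any mixed side. Apply the claim to $X_0$ and $X$, with $F$ consisting of a base of each. Choose the direction of the order so that $X_0$ is initial. Then $X$ or $X^c$ is initial as well, so one of them is positive.

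Second, let $X$ and $X'$ be positive, and possibly equal. Apply the claim to $X_0$, $X$ and $X'$, with $F$ consisting of a common base of $X_0$ and $X$ and a common base of $X_0$ and $X'$. Choose the direction so that $X_0$ is initial. Then $X$ and $X'$ are initial too, so they have a common base $(a,b)$.

Third, let $c,d\in P$ be arbitrary. Apply the claim to $X$, $X'$ and $F=\{a,b,c,d\}$, with the direction chosen so that $a$ precedes $b$. Both sides are initial. So it cannot happen that one of the sets $A_X,B_X,A_{X'},B_{X'}$ contains $c$ but not $d$, while another contains $d$ but not $c$.

Thus the sets $A_X$ and $B_X$, over all positive $X$, form a chain. Order $P$ so that all of them are initial segments, and apply $(\diamond)$ with $F=P$.
\end{proof}

Claim~\ref{claim:integrate} again shows that $G$ is untanglable. This contradiction completes the section.

\section{Projective plane}
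\label{sec:projective}

We keep the assumptions of Section~\ref{sec:normal}, and show that $S$ cannot be the projective plane. This also follows from~\cite{Za93}, but the normal form gives a short proof.

Suppose that it is. All ends then have the same label. Any two non-contractible curves in $S$ intersect, so by minimality the connected graph $G$ has no two disjoint non-contractible cycles. Hence there is no side $X$ such that each of $X$ and $X^c$ carries both ends of some pipe edge.

By Claim~\ref{claim:normal}, $C$ therefore has no cut edge. Suppose that $C$ has at least two blocks. Then it has two end blocks, which are cycles. Each of them, minus its cut vertex, is the complement of a branch, and so carries both ends of a pipe edge. This is impossible. If $C$ is a single vertex, then $G$ is a single loop by Claim~\ref{claim:easy}(b), which we have excluded.

So $C$ is a spanning cycle, and every two pipe edges share a vertex or have alternating endpoints on $C$. Draw $C$ as a circle in the real projective plane. Draw each pipe edge $uv$ along the part of the line $uv$ outside the circle, using the tangent line if $u=v$. These lines are distinct by Claim~\ref{claim:easy}(b). Every two of them meet in exactly one point, which lies on or inside the circle. We have obtained an untangling of $G$, a contradiction.

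\section{Disconnected graphs}
\label{sec:disconnected}

In this section $\pi$ is infinite. Let $K\subseteq G$ be connected, untanglable and not balanced. An \emph{envelope} of $K$ is the union of a regular neighborhood of an untangling of $K$ and all discs bounded by boundary curves of this neighborhood. It has no contractible boundary curve, and its fundamental group is the image of $\pi_1(K)$.

\begin{claim}
\label{claim:envelope}
Any two envelopes of $K$ are isotopic.
\end{claim}

\begin{proof}
If the image of $\pi_1(K)$ is cyclic, an envelope is an annulus or a M\"obius band around a simple closed curve that represents a generator. The claim then follows from (F3).

Otherwise, contract a spanning tree, and delete trivial and repeated loops one at a time. By (F1) and Claim~\ref{claim:parallel}, the deleted loop can always be chosen to separate a disc face from another face. So the envelope changes only by an isotopy. We arrive at an untangling of a fixed reduced bouquet, and Claim~\ref{claim:rigid} applies.
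\end{proof}

\begin{claim}
\label{claim:push}
Let $R$ be a subsurface as in \textup{(F6)}. Suppose that $G'\subseteq G$ is untanglable, and that the restriction of $f$ to each component of $G'$ is homotopic to a map into $R$. Then $G'$ has an untangling in the interior of $R$.
\end{claim}

\begin{proof}
The maps into $R$ lift to the copy of $R$ in the cover from (F6). Lifting the homotopies, we lift an untangling of $G'$ to an embedding in this cover. Push it along the collars into the copy of $R$, and project it back to $S$.
\end{proof}

\begin{claim}
\label{claim:disconnected}
If $(G,f)$ is minimal and $G$ is disconnected, then $G$ has exactly two components, each of rank at most $2$.
\end{claim}

\begin{proof}
Let $G_1,\dots,G_k$ be the components. They are untanglable, and by Claim~\ref{claim:easy}(d) none is balanced. Fix an envelope $N$ of $G_1$. Say that a connected subgraph $K$ of $G-G_1$ \emph{avoids} $N$ if $f|_K$ is homotopic to a map into the closure of a component of $S\setminus N$. If $K$ is not balanced and $G_1\cup K$ is untanglable, then $K$ avoids $N$. Indeed, in an untangling $K$ is disjoint from an envelope of $G_1$, and Claim~\ref{claim:envelope} applies.

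Suppose that all of $G_2,\dots,G_k$ avoid $N$. Their union is untanglable. Applying Claim~\ref{claim:push} to each component of $S\setminus N$, we untangle this union outside $N$, and thus untangle $G$. So some component does not avoid $N$. It follows that $k=2$ and that $G_2$ does not avoid $N$.

Suppose that $G_2$ has rank $r\ge3$. Take a labeling that is trivial on a spanning tree of $G_2$, and let $g_1,\dots,g_r$ be the labels of the remaining edges. The group $\pi$ acts on the tree dual to the preimage of $\partial N$ in the universal cover; see~\cite{Se80}. Its edge stabilizers are cyclic. Call a vertex of this tree \emph{outer} if it corresponds to a lift of a component of $S\setminus N$. A connected subgraph avoids $N$ exactly when the image of its fundamental group fixes an outer vertex. By minimality, every non-trivial group $\langle g_i,g_j\rangle$ fixes an outer vertex.

If all these groups are cyclic, then by $(\ast)$ the reduced bouquet of $G_2$ has at most two loops. So the whole group $\langle g_1,\dots,g_r\rangle$ fixes an outer vertex. Otherwise, say $\langle g_1,g_2\rangle$ is not cyclic. It fixes an outer vertex $w$ and no edge, hence no other vertex. The fixed sets of $g_1,\dots,g_r$ are pairwise intersecting subtrees. By the Helly property of subtrees they have a common vertex, which must be $w$. In both cases $G_2$ avoids $N$, a contradiction.

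Hence $G_2$ has rank at most $2$, and by symmetry so does $G_1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $G$ is balanced, in particular if $\pi$ is trivial, then (i) holds by Claim~\ref{claim:easy}(d). So $\pi$ is infinite or $S$ is the projective plane.

Let $G$ be disconnected. If $\pi$ is infinite, (iii) is Claim~\ref{claim:disconnected}. In the projective plane, $G$ contains two disjoint non-contractible cycles by Claim~\ref{claim:easy}(d), and by minimality it is their union.

Let $G$ be connected, and suppose that neither (i) nor (ii) holds. Then the assumptions of Section~\ref{sec:normal} are satisfied, and $G$ has rank at least $6$. Section~\ref{sec:order} gives a contradiction if $\pi$ is infinite, and Section~\ref{sec:projective} gives one otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
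\emph{Upper bound.} By passing to a subgraph, we may assume that $(G,f)$ is minimal. All degrees are then at least $2$. In a component of rank $r$ we have $\sum_v(\deg(v)-2)=2(r-1)$, so it has at most $2(r-1)$ topological vertices. This gives at most $8$ topological vertices in case (ii) of Theorem~\ref{thm:structure}, and at most $4$ in case (iii).

In case (i), a subdivision of $K_5$ or $K_{3,3}$ has at most $6$ topological vertices. Otherwise we start from a subdivision of one of the four graphs below. Apart from the vertices of this graph, each added path creates at most one topological vertex, namely its last vertex.
\[
\begin{array}{l|cccc}
\text{initial graph} & K_{3,3}-e & K_{2,3} & K_5-e & K_4\\ \hline
\text{vertices} & 6 & 5 & 5 & 4\\
\text{terminals} & 2 & 3 & 2 & 4\\
\text{topological vertices of $G$, at most} & 8 & 8 & 7 & 8
\end{array}
\]

\emph{Lower bound.} We transfer the annulus example of Dubois~\cite[Figure 1]{Du26} to $S$. Since $\pi$ is infinite, $S$ contains a non-contractible two-sided simple closed curve $c$. Let $A=K_{3,3}-uv$, with trivial labels. Add two edges $uu'$ and $vv'$ leading to new vertices, and a loop at each of $u'$ and $v'$, mapped to $c$. The resulting graph $G$ has $8$ vertices, all of degree $3$. The graph $A^+$ is a subdivision of $K_{3,3}$, so $G$ is not untanglable by Claim~\ref{claim:disc}.

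It remains to untangle $G-e$ for every edge $e$. Draw the loops as two parallel copies of $c$. If $e\in E(A)$, then $K_{3,3}-e$ is planar, so $A-e$ has a plane embedding with $u$ and $v$ on the outer face. Place it in a disc in the annulus between the two copies, and join $u$ and $v$ to the two loops. Otherwise, by symmetry, $e$ is $vv'$ or the loop at $v'$. Embed $A$ in such a disc with $u$ on the outer face and join $u$ to its loop. If $vv'$ is present, it is a pendant edge and can be drawn near $v$.

So $G$ itself is the only subgraph that is not untanglable, and it has $8$ topological vertices.
\end{proof}

\end{document}
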